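\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Ramsey numbers of even cycles versus very large books}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C_m$ be a cycle of even length $m$, and let $B_n^{(k)}$ be the join of $K_k$ with $n$ independent vertices. For fixed $k$, exact results on $R(C_m,B_n^{(k)})$ have so far required $m=\Omega(n^{7/8})$. We extend them to $m\ge 8\sqrt n$, which is best possible up to the constant, and correct two of the three cases of a theorem of Lin and Song (2025). We also find a second range with a different formula: $R(C_m,B_n^{(k)})=n+k(m-1)$ whenever $C\log n/\log\log n\le m\le \sqrt n/2$. The order $\log n/\log\log n$ is optimal. Between the two ranges we determine the Ramsey number to within $100k$. The upper bounds come from a decomposition of $C_m$-free graphs with at most $m^{cm}$ vertices.
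\end{abstract}

\section{Introduction}\label{intro}

The Ramsey number $R(G,H)$ of two graphs $G$ and $H$ is the least $N$ such that every graph on $N$ vertices contains $G$ or has $H$ in its complement. A graph with neither property is a $(G,H)$-Ramsey graph. The book $B_n^{(k)}$ is obtained by joining each vertex of $K_k$ to $n$ further vertices, so $B_n^{(1)}$ is a star and $B_1^{(k)}$ is a clique. Throughout the paper $m$ is even, and
\[
g_k=R(C_m,B_n^{(k)}).
\]

Finding $g_1$ amounts to finding the minimum degree that forces $C_m$. For fixed $m$ this is closely tied to the Tur\'an problem for even cycles \cite{BS}, which is open. Exact answers become possible when $m$ grows with $n$. To state them, define the integer $t\ge1$ by $(t-1)(m-1)\le n-1<t(m-1)$, and put $p=\lfloor (n-1)/t\rfloor$.

\begin{theorem}[Allen, \L uczak, Polcyn, and Zhang \cite{ALPZ}]\label{alpz}
If $t\ge2$ and $m\ge 2(19.1t)^9$, then $g_1=\max\{t(m-1)+1,\,n+p+1\}$.
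\end{theorem}

This covers $m=\Omega(n^{9/10})$. Its authors suspected that the formula persists for $n$ polynomial in $m$, and perhaps for $n$ exponential in $m$. Hu, Lin, \L uczak, Ning, and Peng \cite{HLLNP} found $g_2$ in a range similar to that of Theorem \ref{alpz}. For $k\ge3$, $t\ge2$ and $m\ge c(t+k)^9$, the main theorem of Lin and Song \cite{LS} states that
\begin{align}
g_k&=\max\{(t+k-1)(m-1)+1,\,n+k(p+1)\} &&\text{if } p<m-k,\label{ls1}\\
g_k&=n+kp+\sigma-1 &&\text{if } p=m-\sigma,\ \lceil k/2\rceil<\sigma\le k,\label{ls2}
\end{align}
and gives a recursion in $k$ for the other values of $p$. They remark that the range can be widened to $m=\Omega(n^{7/8})$, and ask how small $m$ may be.

We know of no later exact result with a wider range. Among related results, DeBiasio and Wimbish \cite{DW} obtain asymptotic values for even cycles versus wheels, and a theorem of Kuang and Wang \cite{KW} gives $g_k$ when $m\ge C(n+k)$. For $n=1$, Keevash, Long, and Skokan \cite{KLS} proved that $g_k=k(m-1)+1$ when $m\ge C\log k/\log\log k$; their theorem also covers odd $m$.

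Our first theorem replaces $(t+k)^9$ by $t+k$. It involves a correction term, which is a weighted form of the duplication number of \cite{LS}. Put
\[
r=t(p+1)-(n-1)\quad\text{and}\quad w=m-2-p,
\]
so that $1\le r\le t$ and $w\ge0$.

\begin{definition}\label{defd}
A weighted forest is a forest $F$ with a weight $b_v\in\{0,1,\dots,w\}$ on each vertex $v$. For $I\subseteq V(F)$, let $\varphi(I)=e(F[I])-\sum_{v\in I}b_v$. An integer $d$ is feasible if some weighted forest on $t+k$ vertices satisfies
\[
\varphi(V(F))\ge d+r,\qquad\text{and}\qquad \varphi(I)\le d\ \text{ whenever }|I|=k.
\]
The least feasible integer is denoted by $d_k$.
\end{definition}

\begin{theorem}\label{main}
There is an absolute constant $m_0$ such that, for all $n,k\ge1$ and all even $m\ge m_0$ with $m\ge50(t+k)$,
\begin{equation}\label{formula}
g_k=\max\{(t+k-1)(m-1)+1,\ n+k(p+1)-d_k\}.
\end{equation}
Moreover, the following hold.

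\smallskip
(i) If $p<m-k$, then $d_k=0$.

\smallskip
(ii) If $m-k\le p\le m-3$, then $0\le d_k\le k-1-w$, and $d_k=0$ if and only if $(r-1)\lceil k/(w+1)\rceil\le t-1$.

\smallskip
(iii) If $p=m-2$, then $d_k=k-\lceil k/\mu\rceil$, where $\mu=\lceil (t+1)/(t+1-r)\rceil$.
\end{theorem}

{\em Remark.} Part (i) extends (\ref{ls1}), but part (ii) contradicts (\ref{ls2}). The following example shows directly that (\ref{ls2}) is false. Let $k=3$ and $n=2m-4$, so that $t=2$ and $\sigma=3$. Form a chain $K_{m-2},K_{m-1},K_{m-1},K_{m-2}$ with three distinct cut-vertices, and add a disjoint $K_{m-2}$. This $C_m$-free graph has $5m-11$ vertices, and any three of its five cliques miss at most $n-1$ of them. Hence $g_3\ge5m-10$, while (\ref{ls2}) gives $5m-11$. The recursion of \cite{LS} also needs correction: for $k=6$ and $n=2m-3$ it returns $n+6p+3$, whereas part (iii) gives $n+6p+2$.

\medskip
Our second theorem treats much larger books.

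\begin{theorem}\label{large}
Let $m\ge m_0$ be even, and let $n,k\ge1$ satisfy $n+km\le m^{m/10^6}$.

\smallskip
(i) If $t\ge 2m+k$, then $g_k=n+k(m-1)$.

\smallskip
(ii) If $m<50(t+k)$, then $n+k(m-1)-100k\le g_k\le n+k(m-1)$.
\end{theorem}

\begin{corollary}
There is an absolute constant $C$ such that the following holds for fixed $k\ge1$, large $n$ and even $m$. If $m\ge8\sqrt n$, then $g_k$ is given by (\ref{formula}). If $C\log n/\log\log n\le m\le\sqrt n/2$, then $g_k=n+k(m-1)$.
\end{corollary}

Both lower bounds on $m$ have the right order; see Section \ref{concl}. In particular, the answer to the question of Lin and Song is $\Theta(\sqrt n)$. The upper bound in Theorem \ref{large} rests on the next statement, which is tight for disjoint copies of $K_{m-1}$.

\begin{theorem}\label{degree}
For even $m\ge m_0$, every graph with at most $m^{m/10^6}$ vertices and minimum degree at least $m-1$ contains $C_m$.
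\end{theorem}

\noindent{\bf Notation.} We write $|G|$, $e(G)$ and $\delta(G)$ for the order, size and minimum degree of $G$. For $I\subseteq V(G)$, the set $N[I]$ consists of $I$ and all neighbors of its vertices. The length of a path is its number of edges. We put $[a]=\{1,\dots,a\}$ and $s=t+k$. The integer $m$ is always sufficiently large, and asymptotic notation refers to $m\to\infty$, uniformly in all other parameters.

\medskip
Section \ref{lb} evaluates $d_k$ and gives the lower bounds. Section \ref{tools} lists the known results that we use. Section \ref{prop} describes $C_m$-free graphs of large minimum degree, and Section \ref{ub} deduces the upper bounds. Section \ref{concl} discusses sharpness and what remains open.

\section{Constructions for the lower bounds}\label{lb}

\subsection{Weighted forests}

\begin{lemma}\label{dk}
If a weighted forest $F$ shows that $d$ is feasible, then $\varphi(I)\le d$ whenever $|I|\le k$. Moreover, $0\le d_k\le\max\{0,k-1-w\}$, and $d_k\le d_{k-1}+1$, where $d_0=0$.
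\end{lemma}
\begin{proof}
Suppose that the first assertion fails, and take a largest $I$ with $|I|\le k$ and $x=\varphi(I)-d\ge1$. Then $|I|<k$, and adding any one of the $u=s-|I|$ other vertices lowers $\varphi$ by at least $x$. These vertices span at most $u-1$ edges. Thus $\varphi(V(F))\le d+x-ux+u-1\le d$, a contradiction. Taking $I=\emptyset$ shows that feasible integers are nonnegative.

The star on $s$ vertices whose center has weight $b=\min\{w,k-1\}$ and whose leaves have weight $0$ shows that $k-1-b$ is feasible, since $r\le t$. In particular $d_1=0$.

For $k\ge2$, add a leaf of weight $0$ to a forest attaining $d_{k-1}$. This raises $\varphi(V(F))$ by one. From a $k$-set $I$, remove the new leaf if it lies in $I$, and otherwise remove a vertex with at most one neighbor in $I$. This lowers $\varphi(I)$ by at most one, so $d_{k-1}+1$ is feasible.
\end{proof}

We now prove the assertions (i)--(iii) of Theorem \ref{main}.

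\medskip
(i) Here $w\ge k-1$, and Lemma \ref{dk} applies.

\medskip
(ii) Here $1\le w\le k-2$, and only the criterion for $d_k=0$ needs proof. Put $J=\lceil k/(w+1)\rceil$, and suppose that $(r-1)J\le t-1$. To a center of weight $w$ attach $w+1$ paths whose lengths lie in $[J]$ and sum to $k$, and $r-1$ further paths of length $J$. Give their far ends weight $0$ and their inner vertices weight $1$. Add isolated vertices of weight $0$ to reach $s$ vertices. Then $\varphi(V(F))=r$. A connected set with $\varphi>0$ must contain the center and $w+1$ whole paths, so it has more than $k$ vertices. As $\varphi$ is additive over components, $0$ is feasible.

For the converse, by Lemma \ref{dk} it suffices to prove the following for every $r\ge1$: a weighted forest with $\varphi(V(F))\ge r$, and with $\varphi(I)\le0$ whenever $|I|\le k$, has at least $k+1+(r-1)J$ vertices. This is clear for $r=1$. For $r\ge2$ we use induction on $|F|$. Root each component, let $T_v$ consist of $v$ and its descendants, and put
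\[
c(v)=\sum_{u\in T_v}(1-b_u)=\varphi(T_v)+1.
\]
Deleting $T_v$ lowers $\varphi(V(F))$ by at most $c(v)$. So induction applies if some $v$ has $c(v)\le0$, or has $c(v)=1$ and $|T_v|\ge J$. Suppose that neither occurs. Since $\varphi(V(F))>0$, some $v$ has $c(v)\ge2$; choose one with $T_v$ minimal. Each child $u$ of $v$ has $c(u)=1$ and $|T_u|\le J-1$, so $v$ has at least $b_v+1$ children. The vertex $v$ and $b_v+1$ of the sets $T_u$ form a set with $\varphi=1$ and at most $1+(w+1)(J-1)\le k$ vertices, a contradiction.

\medskip
(iii) All weights vanish, so $\varphi(I)$ is $|I|$ minus the number of components of $F[I]$. We know that $k-1$ is feasible. For $2\le L\le k$, listing the orders of the components shows that $k-L$ is feasible exactly when there are integers $a_1\ge\dots\ge a_{L+t-r}\ge0$ with sum $t+k$ and with $a_1+\dots+a_{L-1}\le k-1$. Under the last condition the largest possible sum is
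\[
k-1+(t+1-r)\lfloor (k-1)/(L-1)\rfloor,
\]
and all smaller sums occur. Hence $k-L$ is feasible if and only if $(L-1)\mu\le k-1$, that is, $L\le\lceil k/\mu\rceil$. \hfill$\Box$

\subsection{The Ramsey graphs}\label{graphs}

The complement of $G$ is $B_n^{(k)}$-free if and only if $|G|-|N[I]|\le n-1$ for every independent $k$-set $I$.

The first two graphs follow \cite{ALPZ,LS}. The union of $s-1$ disjoint copies of $K_{m-1}$ is a $(C_m,B_n^{(k)})$-Ramsey graph. So is the graph formed by $k+r$ copies of $K_{p+1}$ through one common vertex and $t-r$ further disjoint copies: it has $n+kp$ vertices, and always $|N[I]|\ge kp+1$. Thus, for all values of the parameters,
\begin{equation}\label{easy}
g_k\ge\max\{(s-1)(m-1)+1,\ n+kp+1\}.
\end{equation}

\noindent{\bf The lower bound in (\ref{formula}).} By (\ref{easy}) we may assume that the second term in (\ref{formula}) is the larger. As $n\le t(p+1)$, this gives $s(p+1)>(s-1)(m-1)$, so $p+1>(m-1)/2\ge s$. Take a forest $F$ attaining $d_k$, and delete edges until $\varphi(V(F))=d_k+r$. For each $v\in V(F)$ take a clique of order $p+1+b_v\le m-1$. For each edge of $F$, identify a vertex of one of the two corresponding cliques with a vertex of the other, using no vertex twice.

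Every cycle of the resulting graph $G$ lies in one clique, so $G$ is $C_m$-free. The cliques indexed by a set $S$ cover $(p+1)|S|-\varphi(S)$ vertices. Hence $|G|=n-1+k(p+1)-d_k$. The vertices of an independent $k$-set $I$ lie in $k$ different cliques, so $|N[I]|\ge k(p+1)-d_k$, as required.

\medskip
\noindent{\bf The lower bound in Theorem \ref{large}(i).} Let $j=n-1-(t-1)(m-1)$, so $0\le j\le m-2$. Take $s-1$ disjoint copies of $K_{m-1}$ and mark one vertex in each. Since $t\ge2m+k$, there are disjoint sets $T_1,T_2$ of $m+k-2$ marked vertices each. Add two cliques $Z_1,Z_2$ of orders $\lfloor j/2\rfloor$ and $\lceil j/2\rceil$, and join $Z_i$ completely to $T_i$. The graph has $n-1+k(m-1)$ vertices.

A cycle lies in one copy of $K_{m-1}$ or in one set $Z_i\cup T_i$. In the latter case its length is at most $2|Z_i|\le m-2$, since $T_i$ is independent. Let $I$ be an independent $k$-set. Then $N[I]$ contains each copy of $K_{m-1}$ that meets $I$. If $I$ meets $Z_i$, then $N[I]$ also contains at least $|T_i|-(k-1)=m-1$ vertices of $T_i$ outside those copies. So $|N[I]|\ge k(m-1)$, as required.

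\medskip
\noindent{\bf The lower bound in Theorem \ref{large}(ii).} The two terms in (\ref{easy}) fall short of $n+k(m-1)$ by less than $m$ and less than $k(w+1)$, respectively. If $k\ge m/100$, the first term suffices. Otherwise $t>m/100$. Since $tw\le t(m-1)-n<m$, we then have $w\le99$, and the second term suffices. \hfill$\Box$

\section{Useful lemmas}\label{tools}

We use three classical facts about dense graphs.

\begin{lemma}\label{classic}
Let $G$ be a graph on $N\ge3$ vertices.

\smallskip
(i) {\rm (Bondy \cite{B})} If $\delta(G)\ge N/2$, then $G$ has cycles of all even lengths from $4$ to $N$.

\smallskip
(ii) {\rm (Williamson \cite{W})} If $\delta(G)\ge N/2+1$, then any two vertices are joined by paths of all lengths from $2$ to $N-1$.

\smallskip
(iii) {\rm (P\'osa \cite{Po})} If $\delta(G)\ge(N+\ell)/2$, then every matching with $\ell$ edges lies in a Hamiltonian cycle.
\end{lemma}

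\begin{lemma}[Bondy and Simonovits \cite{BS}; Verstra\"ete \cite{V}]\label{theta}
Let $\Theta$ be a cycle with a chord, and let $(A,B)$ be a partition of $V(\Theta)$ into nonempty sets. Unless $\Theta$ is bipartite with classes $A$ and $B$, it has a path from $A$ to $B$ of each positive length less than $|\Theta|$.
\end{lemma}

Part (ii) of the next lemma is derived in \cite{ALPZ} from a theorem of Gould, Haxell, and Scott \cite{GHS}.

\begin{lemma}[Allen, \L uczak, Polcyn, and Zhang \cite{ALPZ}]\label{cut}
(i) If $|G|\ge\ell\ge2$ and $\delta(G)\ge|G|/\ell+\ell$, then there are $a<\ell$ and a set $W$ of at most $a-1$ vertices such that $G-W$ has $a$ components, each $2$-connected.

\smallskip
(ii) Let $c\ge1$, $K=24\cdot10^6c^5$, and let $m\ge720c^4K$ be even. A $2$-connected $C_m$-free graph with at most $cm$ vertices and minimum degree at least $m/2+K$ has at most $m-1$ vertices.
\end{lemma}

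We also use freely that a graph $G$ has a subgraph of minimum degree at least $e(G)/|G|$, and a bipartite subgraph with at least $e(G)/2$ edges.

\section{Properties of $C_m$-free graphs}\label{prop}

Throughout this section, let
\[
\lambda=m^{0.0001},\quad h=\lfloor m^{0.99}\rfloor,\quad \kappa=m^{0.9},\quad \tau=m^{0.1},\quad \nu=\lceil 2m/h\rceil .
\]

\noindent{\bf Assumption:} $G$ is a $C_m$-free graph on $N\le m^{m/10^6}=\lambda^{m/100}$ vertices.

\medskip
The plan of finding small dense subgraphs by breadth-first search, turning them into hubs with a random reservoir, and merging hubs is due to Keevash, Long, and Skokan \cite{KLS}. They use a bound on the independence number to cover almost all vertices by disjoint hubs and to overcome parity obstacles. We have no such bound, so we cover almost all edges using hubs that may overlap. The outcome, Lemma \ref{decomp}, has the form of the hyperstability theorems of Pokrovskiy \cite{Pk} and of Christoph, M\"uyesser, and Wigderson \cite{CMW}. Those theorems forbid a tree or all long cycles, whereas we forbid one cycle length.

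\begin{lemma}\label{dense}
If $G$ has average degree at least $m/\lambda$, then it has a bipartite subgraph with at most $m$ vertices and at least $m^2/\lambda^5$ edges.
\end{lemma}
\begin{proof}
Take a connected bipartite subgraph of minimum degree at least $m/(4\lambda)$, and a breadth-first search tree in it with levels $L_0,L_1,\dots$. Let $i$ be least with $|L_{i+1}|\le\lambda|L_i|$. Then $1\le i\le m/100$ and $|L_{i-1}|\le|L_i|$. At least half of the edges at $L_i$ go to one of the two neighboring levels. So for some $j\le i$ there is a graph $F$ between $L_j$ and $L_{j+1}$ with $\delta(F)\ge m/(16\lambda^2)$.

Suppose that $F$ contains a cycle of length at least $m$ with a chord, and call this graph $\Theta$. Let $y$ be the last common ancestor of $V(\Theta)\cap L_j$, say $y\in L_{j-\rho}$. Let $A$ be the set of vertices of $V(\Theta)\cap L_j$ in one branch at $y$ that contains some of them, and let $B=V(\Theta)\setminus A$. Since $B$ meets both levels, Lemma \ref{theta} gives a path of length $m-2\rho$ from $A$ to $B$. This length is even, so the path ends in $L_j$. The tree path through $y$ closes it to a $C_m$, a contradiction.

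Let $u_1u_2\dots$ be a longest path in $F$, and let $S$ be the set of its vertices with index less than $m$. As $u_1$ has at least three neighbors, all on the path, the previous paragraph shows that they lie in $S$. For each neighbor $u_a$ of $u_1$, the same argument applies to the path $u_{a-1}\dots u_1u_au_{a+1}\dots$, so all neighbors of $u_{a-1}$ lie in $S$. Hence $e(F[S])\ge\delta(F)^2/2\ge m^2/\lambda^5$.
\end{proof}

\begin{definition}[Hub]
A hub is a bipartite graph $H$ with $|H|\le4h$ and $\delta(H)\ge\kappa$ that has the following property. Let $x,y$ be distinct vertices, let $S$ be a set of at most $\kappa$ other vertices, and let $5\le\ell\le h$, where $\ell$ is even if and only if $x$ and $y$ lie on the same side. Then $H-S$ has an $(x,y)$-path of length $\ell$.
\end{definition}

\begin{lemma}\label{hub}
If $G$ has average degree at least $m/\lambda$, then it contains a hub.
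\end{lemma}
\begin{proof}
Put $\pi=\lambda^{-5}$ and $\beta=\pi^3/100$. By Lemma \ref{dense}, there is a bipartite subgraph $F$ with sides $X,Y$ such that $|F|\le m$ and $\delta(F)\ge\pi m$. We work in $F$, and begin with a standard dependent random choice argument (see \cite{FS}).

Call an ordered pair in $X^2$ poor if it has fewer than $\beta m$ common neighbors. Summed over $y\in Y$, the sets $N(y)^2$ contain at least $\pi^3m^3$ pairs and at most $\beta m^3$ poor pairs. So some $A_0=N(y)$ contains at most $|A_0|^2/100$ poor pairs. Let $A$ be the set of vertices in $A_0$ with at most $|A_0|/10$ poor partners in $A_0$; then $|A|\ge0.9|A_0|$. Let $B$ be the set of vertices in $Y$ with at least $\beta|A_0|/20$ neighbors in $A$.

Fix $a\in A$. At most $m\beta|A_0|/20$ walks of length two go from $a$ through $Y\setminus B$ to $A$. Thus at most $|A_0|/10$ vertices of $A$ share $\beta m/2$ or more neighbors with $a$ outside $B$. It follows that at least $0.7|A_0|$ vertices of $A$ share at least $\beta m/2$ neighbors with $a$ inside $B$. Any two vertices of $A$ have at least $0.4|A_0|$ such partners in common.

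The numbers $\beta|A_0|/20$, $\beta m/2$ and $0.4|A_0|$ all exceed $100h$. So $F'=F[A\cup B]$ has minimum degree at least $100h$, and any two vertices of $A$ are joined in $F'$ by a path of length four avoiding any $10h$ given other vertices. By adding one or two edges at the ends, we greedily find $h$ internally disjoint paths between any two vertices of $F'$. Their length is $5$ for vertices on opposite sides and $6$ otherwise.

Put each vertex of $F'$ in a set $D$ independently with probability $h/m$. Call one of the paths just found a connector if its interior lies in $D$. For each pair, the expected number of connectors is at least $h(h/m)^5=(1-o(1))m^{0.94}$. By Chernoff's inequality we may fix $D$ so that $|D|\le2h$ and every pair has at least $m^{0.93}$ connectors. Choose a path $P$ on $2h$ vertices in $F'-D$, and let $H=F'[D\cup V(P)]$. Then $|H|\le4h$ and $\delta(H)\ge m^{0.93}$.

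Let $x,y,S,\ell$ be as in the definition. Deleting $S\cup\{x,y\}$ from $P$ leaves at most $\kappa+3$ subpaths, with more than $h$ vertices in total. Starting at $x$, string these subpaths together with connectors whose interiors avoid $S\cup\{x,y\}$ and each other. Stop after $\ell-5$ edges. The current vertex is on the side opposite to $y$, so one more connector completes a path of length $\ell$. Each connector has to avoid only $O(\kappa)$ vertices, so all choices are possible.
\end{proof}

The next lemma is the main step of the paper.

\begin{lemma}\label{decomp}
Suppose that $e(G)\le mN$. Then there are sets $X_j\subseteq Y_j\subseteq V(G)$ with $|X_j|\le8m$ and $\sum_j|Y_j|\le(1+1/\lambda)N$ such that all but at most $mN/\lambda$ edges of $G$ join $X_j$ to $Y_j$ for some $j$.
\end{lemma}

\noindent{\bf Proof.}
For a hub $H\subseteq G$, let $H^+$ be the set of vertices with at least $\tau$ neighbors in $V(H)$. Then $V(H)\subseteq H^+$, and any two vertices of $H^+$ are at distance at most $8$ in $G$. For each $v\in H^+$, fix a side of $H$ containing at least $\tau/2$ neighbors of $v$, and call it the side used by $v$. Say that $H$ covers the edges between $V(H)$ and $H^+$.

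Choose hubs one after another, each formed by edges that no earlier hub covers, for as long as possible. From now on only these hubs are considered. By Lemma \ref{hub}, at most $mN/\lambda$ edges remain uncovered. The hubs are edge-disjoint and have at least $\kappa^2$ edges each, so there are at most $m^{-0.8}N$ of them. If $H'$ is chosen after $H$, then every vertex of $H'$ has fewer than $\tau$ edges of $H'$ going to $V(H)$, since otherwise $H$ would cover them. Hence $\kappa|V(H)\cap V(H')|\le4h\tau$, which gives
\begin{equation}\label{overlap}
|V(H)\cap V(H')|\le m^{0.2}.
\end{equation}

\begin{claim}\label{route}
There do not exist hubs $H_1,\dots,H_a$ with $a\le2\nu$, vertices $z_0,\dots,z_a$ and a path $Q$ with all of the following properties.

\smallskip
(a) Exactly $\nu$ different hubs occur among $H_1,\dots,H_a$.

(b) The $z_i$ are distinct, except that possibly $z_0=z_a$, and $z_{i-1},z_i\in H_i^+$ for $i\in[a]$.

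(c) The vertices $z_{i-1}$ and $z_i$ use different sides of $H_i$ for an even number of $i$.

(d) $Q$ joins $z_a$ to $z_0$, has even length at most $m/2$ (possibly zero), avoids the other $z_i$, and has at most $14$ vertices in each $H_i$.
\end{claim}
\begin{proof}
Suppose that they exist. In $H_i$ choose a neighbor $x_i$ of $z_{i-1}$ and a neighbor $y_i$ of $z_i$, on the sides that these vertices use. Since $\nu=o(\tau)$, all $x_i,y_i$ can be taken distinct and outside $V(Q)\cup\{z_0,\dots,z_a\}$. Let $\ell_i=6$ if $x_i,y_i$ lie on the same side, and $\ell_i=5$ otherwise. Then $e(Q)+\sum_i(\ell_i+2)$ is even and at most $m$. Now increase $\ell_i$ in steps of two, only at the last occurrence of each hub and never beyond $h$. As $\nu(h-1)\ge m$, we can make this sum equal to $m$.

For $i=1,\dots,a$ in turn, take an $(x_i,y_i)$-path of length $\ell_i$ in $H_i$. We require its interior to avoid $Q$, all $x_j,y_j,z_j$, the paths chosen at earlier occurrences of the same hub, and the other $\nu-1$ hubs. By (\ref{overlap}), this excludes $O(\nu m^{0.2})\le\kappa$ vertices of $H_i$, so the path exists. These paths, the $z_i$ and $Q$ form a $C_m$, a contradiction.
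\end{proof}

Let $\Gamma$ be the graph on the hubs in which $H$ and $H'$ are adjacent when $|H^+\cap H'^+|\ge\tau$.

\begin{claim}\label{comp}
Every component of $\Gamma$ has fewer than $\nu$ hubs.
\end{claim}
\begin{proof}
Otherwise $\Gamma$ contains a tree on $\nu$ hubs. For each of its edges $HH'$, choose two vertices of $H^+\cap H'^+$ that use the same side of $H$ and the same side of $H'$. Since $\nu=o(\tau)$, all these vertices can be taken distinct. Follow a closed walk that traverses every edge of the tree twice, and assign the two chosen vertices to the two traversals. This gives hubs $H_i$ and vertices $z_i$ satisfying (a) and (b), with $a=2\nu-2$ and $z_0=z_a$. Each side of each hub is used an even number of times, so (c) holds. With $Q$ a single vertex, this contradicts Claim \ref{route}.
\end{proof}

For the $j$th component of $\Gamma$, let $X_j$ be the union of the sets $V(H)$ and $Y_j$ the union of the sets $H^+$. Then $|X_j|\le4h(\nu-1)\le8m$, and every covered edge joins some $X_j$ to $Y_j$. It remains to bound $\sum_j|Y_j|$. Suppose that it exceeds $N+N/\lambda$.

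For each vertex $v$ lying in $c\ge2$ of the sets $Y_j$, choose one hub $H$ with $v\in H^+$ from each of the $c$ components. Form $\lfloor c/2\rfloor\ge(c-1)/2$ disjoint pairs of these hubs, and label them with $v$. This creates at least $N/(2\lambda)$ labeled pairs. Each pair of hubs gets fewer than $\tau$ labels; keep one of them. Next select a random side of each hub, and keep a pair only if its label uses the selected side in both hubs. For some outcome at least $N/(8\lambda\tau)$ pairs survive. As there are at most $m^{-0.8}N$ hubs, the surviving pairs contain a graph $\Lambda$ with $\delta(\Lambda)\ge m^{0.6}$. Edges of $\Lambda$ with a common end have different labels.

Fix a vertex $x$ in a hub of $\Lambda$, and a breadth-first search tree from $x$ in $G$. Let $\mathcal B_i$ be the set of hubs $H$ of $\Lambda$ for which all of $H^+$ lies within distance $8i$ of $x$. Then $\mathcal B_1\ne\emptyset$, and all $\Lambda$-neighbors of $\mathcal B_i$ lie in $\mathcal B_{i+1}$. There is an $i$ with $1\le i\le1+m/100$ and $|\mathcal B_{i+1}|\le\lambda|\mathcal B_i|$.

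At least $m^{0.6}|\mathcal B_i|/2$ edges of $\Lambda$ meet $\mathcal B_i$. Divide them into classes according to the distance of their labels from $x$; this distance is at most $8i$. Each hub meets at most nine classes, so the orders of the graphs formed by the classes sum to at most $9\lambda|\mathcal B_i|$. Hence one class contains a graph of minimum degree at least $m^{0.6}/(18\lambda)\ge m^{0.5}$. In it we greedily find a path with $\nu+1$ edges whose labels $z_0,\dots,z_\nu$ are distinct.

Let $H_1,\dots,H_\nu$ be the inner hubs of this path, and let $Q$ be the tree path from $z_\nu$ to $z_0$. Both $z_{j-1}$ and $z_j$ use the selected side of $H_j$. All $z_j$ lie on one level, so $Q$ avoids $z_1,\dots,z_{\nu-1}$ and has even length at most $16i\le m/2$. Finally, $Q$ has at most two vertices on each level, and a hub meets at most seven levels. This contradicts Claim \ref{route} and proves Lemma \ref{decomp}. \hfill$\Box$

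\begin{definition}[Cluster]
A cluster is a set $A\subseteq V(G)$ with $|A|\le m-1$ and $\delta(G[A])\ge0.55m$. A set $Y$ disjoint from $A$ is attached to $A$ if each $y\in Y$ is assigned a pair of its neighbors in $A$, and these pairs are disjoint.
\end{definition}

\begin{lemma}\label{cover}
If $\delta(G)\ge0.6m$, then all but $o(N)$ vertices of $G$ are covered by disjoint clusters.
\end{lemma}
\begin{proof}
Lemma \ref{cut}, with $\ell=416$ and $c=208$, has the following consequence.

\smallskip
$(*)$ A subgraph of $G$ with at most $208m$ vertices and minimum degree at least $0.56m$ splits into clusters after the deletion of at most $416$ vertices. In particular, it is not bipartite.

\smallskip
By keeping $\lceil0.6m\rceil$ edges at each vertex, we may assume that $e(G)\le mN$. Apply Lemma \ref{decomp}. All but $o(N)$ vertices meet at most $0.01m$ of the exceptional edges, and each such vertex lies in some $Y_j$. Let $T_j$ be the set of such vertices that lie in $Y_j$ only. Since $\sum_j|Y_j|\le(1+o(1))N$, we have
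\[
\sum_j|T_j|=(1-o(1))N\quad\text{and}\quad\sum_j|Y_j\setminus T_j|=o(N).
\]
A vertex of $T_j$ has at least $0.59m$ neighbors in $Y_j$, and a vertex of $T_j\setminus X_j$ has that many in $X_j$. If there were $200m$ vertices of the latter kind, they would form with $X_j$ a bipartite graph with at most $208m$ vertices and at least $118m^2$ edges. This contradicts $(*)$, because $118/208>0.56$. Thus $|T_j|\le208m$.

Consequently, the sets $T_j$ with $|Y_j\setminus T_j|>0.01m$ have $o(N)$ vertices in total. Every other nonempty $T_j$ induces a graph of minimum degree at least $0.58m$. By $(*)$, all but $416=o(|T_j|)$ of its vertices are covered by disjoint clusters.
\end{proof}

\begin{lemma}\label{cluster}
(i) If $Y$ is attached to a cluster $A$, then $|A\cup Y|\le m-1$.

\smallskip
(ii) Let $A_1,\dots,A_j$ be disjoint clusters, where $j\ge2$ and indices are taken modulo $j$. Let $P_i$ be a path from $A_i$ to $A_{i+1}$. Suppose that the interiors of these paths avoid each other and the clusters, and that $\sum_ie(P_i)\le m-2j$. Then $P_{i-1}$ and $P_i$ have different ends in $A_i$ for at most one $i$.
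\end{lemma}
\begin{proof}
(i) Otherwise take $m-|A|$ of the assigned pairs and add them to $G[A]$ as edges. By Lemma \ref{classic}(iii), they lie in a Hamiltonian cycle. Replacing each of them by the path through its vertex of $Y$ gives a $C_m$.

(ii) Where the two ends differ, Lemma \ref{classic}(ii) joins them inside $A_i$ by a path of any length from $2$ to $m/2$. If this happens in two or more clusters, the lengths can be chosen to give a $C_m$.
\end{proof}

\begin{lemma}\label{twoconn}
If $G$ is $2$-connected, $\delta(G)\ge0.6m$ and $N\le m^2/50$, then $N\le m-1$.
\end{lemma}
\begin{proof}
Suppose that $N\ge m$. Lemma \ref{classic}(i) gives $N>1.2m$, so Lemma \ref{cover} gives two disjoint clusters $A,A'$. By Menger's theorem there are two disjoint paths $u_1u_2\dots$ and $v_1v_2\dots$ from $A$ to $A'$. Choose them with the least total number $L$ of vertices. Their interiors avoid $A\cup A'$, each path is induced, and any other vertex has at most three neighbors on each.

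There are no two edges $u_iv_j$, $u_{i'}v_{j'}$ with $i+j=i'+j'$ and $i'\ge i+2$, since switching paths along them would save $u_{i+1}$. So at most $2L$ edges join the two paths. Summing degrees over the paths gives $0.6mL\le6N+6L$, and hence $L\le m/4$. This contradicts Lemma \ref{cluster}(ii).
\end{proof}

We can now obtain the block structure of \cite{ALPZ,HLLNP,LS} under a linear bound on $s$.

\begin{lemma}\label{forest}
Suppose that $\delta(G)\ge0.65m$ and $N\le sm$, where $s\le m/50$. Then there are sets $U_1,\dots,U_a$ covering $V(G)$, and an independent set $\{v_1,\dots,v_a\}$ of size $a$, such that $N[v_i]\subseteq U_i$ and $|U_i|\le m-1$ for all $i$, and the incidence graph between vertices and sets is a forest.
\end{lemma}
\begin{proof}
Apply Lemma \ref{cut}(i) with $\ell=2s$. We get a set $W$ and components $V_1,\dots,V_a$ of $G-W$, where $|W|<a<0.04m$. By Lemma \ref{twoconn}, each $V_i$ is a cluster. Let $F$ be the bipartite graph that joins $x\in W$ to $V_i$ when $x$ has at least two neighbors in $V_i$. On a cycle of $F$, the two vertices of $W$ next to a cluster have distinct neighbors in it. Since $4a\le m$, this would contradict Lemma \ref{cluster}(ii). So $F$ is a forest.

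No $x\in W$ is isolated in $F$, since $|W|+a<\delta(G)$. Root each component of $F$ at a cluster. If $x\in W$ has a child, attach $x$ to one child; each cluster receives at most one vertex in this way. Every remaining $x\in W$ has at least $0.65m-|W|-a>2|W|$ neighbors in its parent, so these vertices can be attached to their parents greedily. Then, for each $i$, attach further vertices of $W$ to $V_i$ for as long as possible.

Let $Y_i$ be the set attached to $V_i$, and put $U_i=V_i\cup Y_i$. These sets cover $V(G)$, and $|U_i|\le m-1$ by Lemma \ref{cluster}(i). Their incidence graph is a forest because $F$ is. Each vertex of $W\setminus Y_i$ has at most one neighbor in $V_i$ outside the assigned pairs. As $|V_i|>2|W|$, some $v_i\in V_i$ has no neighbor in $W\setminus Y_i$.
\end{proof}

\section{Proofs of the main theorems}\label{ub}

In view of Section \ref{lb}, it remains to prove Theorem \ref{degree} and the upper bounds.

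\subsection{The upper bound for Theorem \ref{main}}

Fix $m$ and $n$, let $f_k$ be the right side of (\ref{formula}), and note that $f_0=n$. We use induction on $k\ge1$. Suppose that $G$ is a $(C_m,B_n^{(k)})$-Ramsey graph on $N=f_k$ vertices. Since $n\le t(p+1)$ and $d_k\ge0$, we have $N\le s(m-1)$.

A vertex with $f_{k-1}$ non-neighbors would give a $B_n^{(k)}$ in the complement, directly if $k=1$ and by induction otherwise. So $\delta(G)\ge N-f_{k-1}$. If $s=2$, then $N=\max\{m,2n\}$ and $\delta(G)\ge N/2$, contrary to Lemma \ref{classic}(i). Assume that $s\ge3$.

If $f_{k-1}=(s-2)(m-1)+1$, then $\delta(G)\ge m-1$. Otherwise $f_{k-1}=n+(k-1)(p+1)-d_{k-1}\le(s-1)(p+1)$. Comparing this with the two terms of $f_k$ and using Lemma \ref{dk}, we get
\[
\delta(G)\ge\max\{p,\ (s-1)w+1\}\ge\frac{2p+(2w+1)}3=\frac{2m-3}3 .
\]
In both cases $\delta(G)\ge p$ and $\delta(G)\ge0.65m$.

Take $U_1,\dots,U_a$ and $v_1,\dots,v_a$ from Lemma \ref{forest}. Since $N>(s-1)(m-1)$, we have $a\ge s$. We define a weighted forest $F$ on $[s]$. Give $i$ the weight $b_i=|U_i|-p-1$, which lies in $\{0,\dots,w\}$. For each vertex of $G$ that lies in two or more of $U_1,\dots,U_s$, place a path on the indices of those sets. The union $F$ of these paths is a forest, and the paths are edge-disjoint, because the incidence graph is a forest. A vertex lying in $c\ge1$ sets indexed by $I$ contributes at most $c-1$ edges to $F[I]$, and exactly $c-1$ if $I=[s]$. Therefore
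\[
\Big|\bigcup_{i\in I}U_i\Big|\le(p+1)|I|-\varphi(I),\quad\text{with equality for }I=[s].
\]

Put $d=n+k(p+1)-1-N$, so that $d<d_k$. If $|I|=k$, then the vertices $v_i$ with $i\in I$ have at most $n-1$ common non-neighbors. The union above thus has at least $N-n+1$ vertices, which gives $\varphi(I)\le d$. On the other hand, $\varphi([s])\ge s(p+1)-N=d+r$. So $d$ is feasible, contradicting the minimality of $d_k$. \hfill$\Box$

\subsection{Theorem \ref{degree} and the upper bound for Theorem \ref{large}}

Suppose that $G$ is $C_m$-free, has $N\le m^{m/10^6}$ vertices, and has $\delta(G)\ge m-1$. By Lemma \ref{cover}, there are disjoint clusters $A_1,\dots,A_a$ such that the set $Z$ of remaining vertices has size $o(N)$. Note that $a\le N/(0.55m)$.

For each $i$, attach vertices to $A_i$ for as long as possible, obtaining a set $Y_i$. By Lemma \ref{cluster}(i), every vertex of $A_i$ has a neighbor outside $A_i\cup Y_i$. For the $|A_i|-2|Y_i|$ vertices in no assigned pair, these neighbors are distinct by maximality. Adding one edge for each vertex of $Y_i$, we obtain a matching $M_i$ from $A_i$ to $V(G)\setminus A_i$ with $|A_i|-|Y_i|\ge|A_i|/2$ edges.

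Declare each cluster a source or a sink, independently and with equal probability. Keep an edge of $M_i$ if $A_i$ is a source and the other end lies in $Z$ or in a sink. In expectation at least $(1/8-o(1))N$ edges are kept, so we may fix an outcome with at least $N/9$. Contracting each cluster turns the kept edges into a bipartite multigraph $\Lambda$, with the sources on one side.

The edges of $\Lambda$ at a source form a matching in $G$. So two parallel edges would join two clusters and have different ends in both, which Lemma \ref{cluster}(ii) forbids. A cycle of $\Lambda$ of length between $4$ and $m/3$ passes through at least two sources, and is forbidden by the same lemma. Hence $\Lambda$ is simple and has girth greater than $m/3$.

Repeatedly delete from $\Lambda$ vertices of $Z$ of degree at most one and clusters of degree at most $m/20$. This removes at most $|Z|+N/11<N/9$ edges, so a nonempty graph remains. From a source in it there start at least $(m/20-1)^i$ non-backtracking walks of length $2i$. For $i=\lfloor m/12\rfloor$ they have distinct ends, by the girth condition. Thus $N\ge(m/20-1)^{\lfloor m/12\rfloor}$, a contradiction. This proves Theorem \ref{degree}.

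Finally, let $G$ be $C_m$-free with $n+k(m-1)\le m^{m/10^6}$ vertices. By Theorem \ref{degree} we can, $k$ times in succession, choose a vertex of degree at most $m-2$ and delete it together with its neighbors. The chosen vertices are independent, and at least $n$ vertices remain. So the complement of $G$ contains $B_n^{(k)}$, which completes the proof of Theorem \ref{large}. \hfill$\Box$

\section{Concluding remarks}\label{concl}

\noindent$\bullet$ The constant $50$ in Theorem \ref{main} cannot be replaced by any constant below $2$. Let $m/2<s\le m-2$ and $n=t(m-2)$. Then $p=m-3$, and the right side of (\ref{formula}) is at most $s(m-2)$. Take vertices $x_1,\dots,x_s$ in cyclic order. For each $i$, add a new $K_{m-3}$ joined completely to $x_i$ and $x_{i+1}$, and call these $m-1$ vertices a piece. The graph has $s(m-2)$ vertices, and each cycle has length at most $m-1$ or at least $2s>m$. An independent $k$-set $I$ that contains no $x_i$ dominates $k$ whole pieces. One that contains some $x_i$ dominates that vertex and at least $k+1$ copies of $K_{m-3}$. Either way $|N[I]|\ge k(m-2)+1$, so $g_k>s(m-2)$.

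\medskip
\noindent$\bullet$ For $k=1$, this example shows that the formula of Theorem \ref{alpz} fails for some $n$ of order $m^2$, contrary to the suspicion in \cite{ALPZ}. However, if $t\ge m-1$, then $p=m-2$, and (\ref{easy}) meets the upper bound of Theorem \ref{large}. So for large $m$ and $n+m\le m^{m/10^6}$, that formula holds except possibly when $m/50-1<t<m-1$. In particular, it holds for $n$ exponential in $m$.

\medskip
\noindent$\bullet$ The bound $m^{m/10^6}$ is optimal apart from the constant in the exponent. By a theorem of Erd\H{o}s and Sachs \cite{ES}, for every even $N\ge(2m)^m$ there is a $2m$-regular graph of order $N$ and girth greater than $m$. For $k\le m$, its independent $k$-sets satisfy $|N[I]|\ge k(2m+1)-\binom k2\ge km+2$. Taking $N\in\{n+km,n+km+1\}$ gives $g_k>n+km$ for all $n\ge(2m)^m$.

\medskip
\noindent$\bullet$ Two questions are left open. For $m/50-k<t<2m+k$, we know $g_k$ in general only to within $100k$. Also, Theorem \ref{main} gives $d_k$ in closed form when $w=0$ or $w\ge k-2$, and hence for all $k\le3$. When $1\le w\le k-3$ and $d_k>0$, its value is given only by the finite minimization in Definition \ref{defd}, and we do not have a closed form for it.

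\end{document}
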